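\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\barM}{\overline{\mathcal M}_{g,n}}
\newcommand{\stratum}{\mathbb{P}\Omega\mathcal{M}_g(\mu)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[Compactification of strata via closed one-forms]
{Compactification of strata of abelian differentials via closed one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
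We give a short and elementary proof of the theorem of Bainbridge, Chen,
Gendron, Grushevsky and M\"oller that determines the incidence variety
compactification of every stratum of holomorphic or meromorphic differentials.
To smooth a twisted differential, we write down a closed $C^\infty$ one-form on
the plumbed surface and declare its local primitives to be holomorphic
coordinates. All nodes are opened at once, and no normal form for differentials
on disks or annuli is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}
Fix $g,n\ge0$ with $2g-2+n>0$ and a tuple $\mu=(m_1,\dots,m_n)$ of integers, of
arbitrary signs, with sum $2g-2$. A \emph{pointed stable differential}
$(X,\omega,z_1,\dots,z_n)$ consists of a stable $n$-pointed complex curve of
genus $g$ and a nonzero section $\omega$ of $K_X(P)$, where $K_X$ is the
dualizing sheaf and $P=-\sum_{m_i<0}m_iz_i$. The spaces $H^0(X,K_X(P))$ form a
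vector bundle over $\barM$, the \emph{twisted Hodge bundle}. In its
projectivization lies the \emph{stratum} $\stratum$, defined by the conditions
that $X$ be smooth and that $\Div(\omega)=\sum m_iz_i$. The closure of the
stratum is its \emph{incidence variety compactification}. We keep the marked
points ordered; the unordered version is the quotient by a finite group.

Bainbridge, Chen, Gendron, Grushevsky and M\"oller determined the points of this
closure in \cite[Theorem~1.3]{BCGGM}. The purpose of this paper is to give a
simpler proof of their theorem. We first explain the idea, and then recall their
definitions and their statement.

\subsection{Motivation via closed one-forms}
The hard direction of the theorem asks us to assemble differentials $\eta_v$,
given on the components of a nodal curve, into one differential on a nearby
smooth curve. One has a model near each node and a model on each component, and
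these disagree slightly on the annuli where they overlap. The usual remedy is to
find conformal changes of coordinates that make them agree exactly.

We interpolate between the models with a cut-off function instead. If their
periods around the annuli agree, the result is a closed complex one-form
$\alpha$. It is not holomorphic, but this does no harm: wherever
$\alpha\wedge\overline\alpha\neq0$, the local primitives of $\alpha$ are the
charts of a new complex structure, in which $\alpha$ is holomorphic and has no
zeros. The inequality is an open condition, and we need it only on a fixed
compact set on which $\alpha$ tends to a form $\eta_v$ without zeros. So it holds
by continuity. What remains is to match the periods, which is linear algebra on
the dual graph.

\subsection{Level graphs}
Let $\Gamma$ be the dual graph of a stable pointed curve $X$. For a vertex $v$,
let $X_v$ be the normalization of the corresponding component, and let
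$S_v\subset X_v$ be the set of \emph{special points}, meaning marked points and
preimages of nodes. A \emph{level graph} $\overline\Gamma$ is $\Gamma$ together
with a total preorder on its vertices. We describe the preorder by a \emph{level
function} $\ell$ from the vertices to $\ZZ_{\le0}$ with maximum $0$, and we put
\[
  d_v=-\ell(v)\ \ge 0 .
\]
The union of the components with $\ell(v)>L$ is denoted by $X_{>L}$, and the
union of those with $\ell(v)=L$ by $X_{=L}$. The two preimages
$q^\pm\in X_{v^\pm}$ of a node $q$ are always labeled so that
$\ell(v^+)\ge\ell(v^-)$. It may happen that $v^+=v^-$.

\subsection{Twisted differentials compatible with a level graph}

\begin{df}[{\cite[Definitions 1.1 and 1.2]{BCGGM}}]\label{df:twisted}
A \emph{twisted differential of type $\mu$} on $(X,z_1,\dots,z_n)$ is a tuple
$\eta=(\eta_v)$ of nonzero meromorphic differentials on the curves $X_v$ with
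the following properties.
\begin{itemize}
\item[(0)] The zeros and poles of $\eta_v$ lie in $S_v$, and
  $\ord_{z_i}\eta=m_i$ for all $i$.
\item[(1)] At each node, $\ord_{q^+}\eta+\ord_{q^-}\eta=-2$.
\item[(2)] If both of these orders are $-1$, then
  $\Res_{q^+}\eta+\Res_{q^-}\eta=0$.
\end{itemize}
It is \emph{compatible with $\overline\Gamma$} if two more conditions hold.
\begin{itemize}
\item[(3)] At each node, the integer $\kappa_q=\ord_{q^+}\eta+1$ is nonnegative,
  and it is zero exactly when $\ell(v^+)=\ell(v^-)$.
\item[(4)] \textbf{(Global residue condition)} If $L$ is a level and $Y$ is a
  connected component of $X_{>L}$ containing no $z_i$ with $m_i<0$, then
  $\sum_q\Res_{q^-}\eta=0$, where $q$ runs over the nodes joining $Y$ to
  $X_{=L}$.
\end{itemize}
\end{df}

\subsection{Main result}

\begin{thm}[{\cite[Theorem~1.3]{BCGGM}}]\label{thm:main}
The incidence variety compactification of $\stratum$ consists exactly of the
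pointed stable differentials $(X,\omega,z_1,\dots,z_n)$ for which one can find
$\overline\Gamma$ and $\eta$ such that
\begin{itemize}
\item[(i)] $\overline\Gamma$ is a level graph on $X$ whose top level consists of
  the vertices $v$ with $\omega|_{X_v}\not\equiv0$;
\item[(ii)] $\eta$ is a twisted differential of type $\mu$ compatible with
  $\overline\Gamma$;
\item[(iii)] $\eta_v=\omega|_{X_v}$ for all $v$ on the top level.
\end{itemize}
\end{thm}

The proof below is self-contained apart from textbook material. Besides the
generalities on families in Section~\ref{subsec:families}, it uses Stokes'
theorem, the normality of the surface $xy=t^a$, the existence of differentials
of the third kind, and the inverse function theorem in finite dimensions.

\subsection{History and related work}\label{subsec:history}
Gendron \cite{Gendron} smoothed twisted differentials with vanishing residues.
The general theorem has two proofs in \cite{BCGGM}, both by induction on the
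number of levels. The first uses normal forms on disks, deforms them on annuli
by the implicit function theorem in Banach spaces, and finally merges the zeros
that have split along the way. The second cuts slits in flat surfaces and proves
convergence by constructing quasiconformal maps. Hu and Norton \cite{HN} gave
another proof of sufficiency, based on a series solution of the jump problem.
The theorem is refined by the moduli space of multi-scale differentials
\cite{BCGGMmsd}. Grushevsky, Holmes and M\"oller \cite{GHM} have recently
constructed that space over $\ZZ$ by logarithmic geometry, and have proved that
away from finitely many primes it is smooth and contains the stratum as a dense
subset.

The work closest to ours, and the simplest earlier proof that we know, is that
of Temkin and Tyomkin \cite{TT}. They work with Berkovich curves, and they
already dispense with the induction on levels by means of a \emph{residue
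function} on the edges of the graph. We take this idea from them:
Definition~\ref{df:periods} is the complex analytic version of their residue
function, and we deduce the global residue condition from it as they do. A
related homological reformulation of that condition is
\cite[Proposition~6.3]{BCGGMk}. The lifting theorem of \cite{TT} rests on a
classification of differentials on annuli, proved by successive approximations.
It also requires lifting each component to a star-shaped Berkovich curve
carrying a form with prescribed residues. Here no classification is needed, and
the construction stays on the given Riemann surfaces. It consists of the two
formulas \eqref{eq:unit} and \eqref{eq:alpha} and of Lemma~\ref{lm:charts}.

The principle behind that lemma is well known in the interior of a stratum,
where one moves in period coordinates by adding a small closed form supported
away from the zeros. See Kahn and Wright \cite[Lemma~2.2]{KW}, and compare the
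regluing of translation charts by Mirzakhani and Wright \cite[Section~9]{MW}.
Our contribution is to observe that this principle, together with an explicit
model at the nodes, gives the whole smoothing theorem. The correction of
residues by differentials of the third kind comes from \cite{BCGGM}. Our proof
of necessity also follows \cite{BCGGM}, with a computation of divisors in place
of turning numbers.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} reduces the theorem to families over a disk and
reformulates the global residue condition. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}, first necessity and then sufficiency.

\section{Families and their periods}\label{sec:prelim}

\subsection{Families over a disk}\label{subsec:families}
Let $\Delta=\{|t|<\varepsilon\}$ be a disk, which we shrink whenever convenient.
A \emph{smoothing} of $(X,\omega,z_1,\dots,z_n)$ is a holomorphic family
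$(\calX\to\Delta,\calZ_1,\dots,\calZ_n)$ of stable pointed curves together with
a section $\calW$ of $K_{\calX/\Delta}(\calP)$, where
$\calP=-\sum_{m_i<0}m_i\calZ_i$, such that the fiber over $0$ is
$(X,\omega,z_1,\dots,z_n)$ and every other fiber $(X_t,\calW_t)$ lies in the
stratum.

\emph{A pointed stable differential lies in the incidence variety
compactification if and only if it has a smoothing.} This is standard. A family
of stable pointed curves is locally pulled back from a chart of $\barM$
\cite[Chapters XI and XII]{ACG}, and the twisted Hodge bundle is compatible with
base change. So a smoothing gives a holomorphic disk centered at the given point
whose other points lie in the stratum. Conversely, in an \'etale chart the
stratum is a locally closed algebraic set. Each of its boundary points therefore
lies on an irreducible algebraic curve that is contained in the closure and
meets the stratum. Normalizing this curve gives such a disk (for a point of the
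stratum, take the constant disk). We lift the disk to the twisted Hodge bundle,
with value $\omega$ at $0$, and pull back the universal curve.

\subsection{The global residue condition via periods}
In this subsection $\ell$ is a level function and $\eta$ satisfies (0)--(3). The
next definition lists the properties of the integrals of $\calW_t/2\pi i$ over
small circles around the special points.

\begin{df}\label{df:periods}
A \emph{system of periods} for $(\eta,\ell)$ is a collection of holomorphic
germs $R_p(t)$ at $t=0$, one for each special point $p$, such that
\begin{itemize}
\item[(a)] $R_p(t)=t^{d_v}\bigl(\Res_p\eta_v+\rho_p(t)\bigr)$ for $p\in S_v$,
  where $\rho_p$ is holomorphic and $\rho_p(0)=0$;
\item[(b)] $R_{q^+}+R_{q^-}=0$ for each node $q$, and $R_{z_i}=0$ if $m_i\ge0$;
\item[(c)] $\sum_{p\in S_v}R_p=0$ for each vertex $v$.
\end{itemize}
\end{df}

\begin{lm}\label{lm:periods}
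A system of periods for $(\eta,\ell)$ exists if and only if $\eta$ satisfies the
global residue condition.
\end{lm}

\begin{proof}
Suppose that $(R_p)$ is given, and let $L$ and $Y$ be as in (4). Add the
equations (c) over the vertices of $Y$. By (b), the marked points and the nodes
internal to $Y$ contribute nothing, and we get $\sum_qR_{q^-}=0$, summed over
the nodes joining $Y$ to the rest of $X$. Each of these points $q^-$ has level
at most $L$. By (a), the coefficient of $t^{-L}$ in this equation is the
equation in (4).

Conversely, assume (4). It suffices to find, for each level $L$, numbers $r^L_p$
that satisfy (b) and (c), with
\begin{equation}\label{eq:prescribed}
  r_p^L=\Res_p\eta\ \text{ for $p$ on level $L$},\qquad
  r_p^L=0\ \text{ for $p$ below level $L$}.
\end{equation}
Indeed, $R_p=\sum_Lr_p^L\,t^{-L}$ is then a system of periods.

The values \eqref{eq:prescribed} satisfy (c) at the vertices of level at most
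$L$, by the residue theorem. They satisfy (b) at the marked points of these
vertices and at the nodes between them, by (0)--(3). It remains to choose the
values on each connected component $Y$ of $X_{>L}$. At a node joining $Y$ to the
rest of $X$, put $r^L_{q^+}=-r^L_{q^-}$, and let $\sigma$ be the sum of these
numbers $r^L_{q^+}$. If $Y$ contains marked poles, give one of them the value
$-\sigma$. If it does not, then $\sigma=0$ by (4). Give all other marked points
of $Y$ the value $0$.

Let $s_v$ be the sum of the values assigned so far on $S_v$. Then
$\sum_{v\in Y}s_v=0$. Since the dual graph of $Y$ is connected, the $0$-chain
$(-s_v)$ is the boundary of a $1$-chain. In other words, we can assign opposite
values to the two preimages of each node internal to $Y$ so that (c) holds at
every vertex of $Y$.
\end{proof}

\section{Plumbing with closed one-forms}\label{sec:proof}

\subsection{Proof of the main theorem: necessity}\label{subsec:nec}
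Let $(\calX,\calW)$ be a smoothing of $(X,\omega,z_1,\dots,z_n)$. The surface
$\calX$ is smooth away from the nodes of $X$, and near a node it has the form
$xy=t^a$ with $a\ge1$. Thus $\calX$ is normal. A meromorphic function on an open
subset of $\calX$ is therefore holomorphic if its divisor is effective, and is a
unit if its divisor is zero.

Let $d_v\ge0$ be the order of vanishing of $\calW$ along the component $v$. As
$t$ vanishes simply along each component, $t^{-d_v}\calW$ restricts to a nonzero
meromorphic differential $\eta_v$ on $X_v$. The level function $\ell(v)=-d_v$
and the tuple $\eta=(\eta_v)$ satisfy (i) and (iii). We must check (0)--(4).

Near a smooth point of $X$ on the component $v$, take coordinates $(x,t)$
centered at that point. If the point is $z_i$, arrange that $\calZ_i=\{x=0\}$
and put $m=m_i$. Otherwise put $m=0$. Then $\calW/(t^{d_v}x^m\,dx)$ has zero
divisor, so it is a unit. This proves (0).

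Near a node write $\calW=h\,dx/x$. Let $C^+=\{y=t=0\}$ and $C^-=\{x=t=0\}$ be
the branches through $q^+$ and $q^-$, and let $d^\pm=d_{v^\pm}$, so that
$d^+\le d^-$. We have
\[
  \Div(t)=C^++C^-,\qquad \Div(x)=aC^-,\qquad \Div(h)=d^+C^++d^-C^-.
\]
Hence $t^{-d^+}h$ is holomorphic, and its $a$-th power is $x^{d^--d^+}$ times a
unit. Restricting to $C^+$, where $x$ is a coordinate, we see that
$d^--d^+=a\kappa$ for an integer $\kappa\ge0$. Now $u=h/(t^{d^+}x^\kappa)$ has
zero divisor. So $u$ is a unit, and
\begin{equation}\label{eq:node}
  \calW\;=\;t^{d^+}x^{\kappa}\,u\,\frac{dx}{x}
       \;=\;-\,t^{d^-}y^{-\kappa}\,u\,\frac{dy}{y}.
\end{equation}
Thus $\ord_{q^\pm}\eta=\pm\kappa-1$, and for $\kappa=0$ the two residues are
$\pm u(q)$. This proves (1), (2) and (3).

Finally, for a special point $p$, let $R_p(t)$ be the integral of
$\calW_t/2\pi i$ over a counterclockwise circle of small fixed radius in the
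coordinate $x$ or $y$ used above at $p$. Property (a) holds because
$t^{-d_v}\calW$ is holomorphic near this circle and equals $\eta_v$ for $t=0$.
For $t\neq0$ the circles cut $X_t$ into a disk for each marked point, an annulus
for each node, and a bordered surface for each vertex. Stokes' theorem gives (b)
on the annuli and on the disks without poles, and it gives (c) on the bordered
surfaces. By Lemma~\ref{lm:periods}, condition (4) holds.\qed

\subsection{Complex structures from closed one-forms}

\begin{lm}\label{lm:charts}
Let $B$ be a Riemann surface. Let $\alpha_t$, for $t\in\Delta$, be closed
complex one-forms on $B$ whose coefficients are $C^\infty$ on $B\times\Delta$
and holomorphic in $t$. Assume that $\alpha_t\wedge\overline{\alpha_t}$ vanishes
nowhere. Then the smooth manifold $B\times\Delta$ has a complex structure for
which the projection to $\Delta$ is a holomorphic submersion and $(\alpha_t)$ is
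a holomorphic relative differential without zeros.

If all $\alpha_t$ are holomorphic on an open set $A\subset B$, this structure is
the product structure on $A\times\Delta$. If $\alpha_0$ is holomorphic on $B$,
it induces the original structure on $B\times\{0\}$.
\end{lm}

\begin{proof}
On a disk $D\subset B$ with base point $b_0$ put
$\Phi(b,t)=\int_{b_0}^b\alpha_t$. This function is $C^\infty$, and it is
holomorphic in $t$. Since $\alpha_t\wedge\overline{\alpha_t}\ne0$, the map
$(\Phi,t)\colon D\times\Delta\to\CC^2$ is a local diffeomorphism. We take its
restrictions to small open sets as charts. Two such functions $\Phi$ differ
locally by a function $\tau(t)$ of $t$ alone, and $\tau$ is holomorphic. So the
transition maps $(w,t)\mapsto(w+\tau(t),t)$ are holomorphic, and in each chart
$\alpha_t=dw$. Under the two additional hypotheses, the charts are holomorphic
for the original structure on $A\times\Delta$ and on $B\times\{0\}$,
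respectively.
\end{proof}

\subsection{Proof of the main theorem: sufficiency}\label{subsec:suff}
We prove the following more precise statement, which is
\cite[Proposition~4.8]{BCGGM}. By Section~\ref{subsec:families}, it completes
the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:smoothing}
Suppose that $(X,\omega,z_1,\dots,z_n)$, $\overline\Gamma$ and $\eta$ satisfy
\textup{(i)--(iii)}. Then there are a level function $\ell(v)=-d_v$ for
$\overline\Gamma$ and a smoothing $(\calX,\calW)$ of $(X,\omega,z_1,\dots,z_n)$
such that $t^{-d_v}\calW$ restricts to $\eta_v$ on $X_v$ for every $v$.
\end{prop}

\begin{proof}
Take any level function for $\overline\Gamma$ and multiply it by the product of
the nonzero $\kappa_q$. By (3), there is then for each node an integer $a_q\ge1$
with
\begin{equation}\label{eq:slope}
  d_{v^-}-d_{v^+}=a_q\kappa_q ,
\end{equation}
where we take $a_q=1$ if $\kappa_q=0$. By Lemma~\ref{lm:periods} we can choose a
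system of periods $R_p=t^{d_v}(\Res_p\eta_v+\rho_p)$. We also choose a local
coordinate $x_p$ centered at each special point $p$.

\smallskip
\emph{Step 1: Models at the nodes and at the marked points.}
At a node $q$, abbreviate $x=x_{q^+}$, $y=x_{q^-}$, $\kappa=\kappa_q$ and
$a=a_q$. By (1) we can write
\[
  \eta_{v^+}=x^{\kappa}F(x)\,\frac{dx}{x},\qquad
  \eta_{v^-}=-\,y^{-\kappa}G(y)\,\frac{dy}{y}
\]
with $F$ and $G$ holomorphic and nonzero at $0$. We may assume that
$F(0)=G(0)$. For $\kappa=0$ this is condition (2), and for $\kappa>0$ we achieve
it by multiplying $x$ by a constant. Call the common value $c$ and set
\begin{equation}\label{eq:unit}
  u_q(x,y,t)=F(x)+G(y)-c-\rho_{q^-}(t)\,y^{\kappa}.
\end{equation}
Then $u_q(x,0,0)=F(x)$ and $u_q(0,y,0)=G(y)$. In particular $u_q$ is nonzero at
the origin. Guided by \eqref{eq:node}, we define on the surface $xy=t^a$ the
relative differential
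\[
  \Omega_q\;=\;t^{d_{v^+}}x^{\kappa}\,u_q\,\frac{dx}{x}
          \;=\;-\,t^{d_{v^-}}y^{-\kappa}\,u_q\,\frac{dy}{y}.
\]
The two expressions agree by \eqref{eq:slope}.

At a marked point $z_i\in X_v$, with $x=x_{z_i}$, we define $\Omega_i$ and $u_i$
by
\[
  \Omega_i\;=\;t^{d_v}\Bigl(\eta_v+\rho_{z_i}(t)\,\frac{dx}{x}\Bigr)
          \;=\;t^{d_v}x^{m_i}\,u_i(x,t)\,dx .
\]
The function $u_i$ is holomorphic and nonzero at the origin, because
$\rho_{z_i}(0)=0$, and because $\rho_{z_i}\equiv0$ for $m_i\ge0$ by (a) and (b).

Choose $0<\delta<1$ and $0<\varepsilon<\delta^2$ so small that the closed
coordinate disks $\{|x_p|\le3\delta\}$ are defined and pairwise disjoint, and
that all $u_q$ and $u_i$ are holomorphic and without zeros for
$|x|,|y|\le3\delta$ and $|t|<\varepsilon$. Let
$A_p=\{\delta\le|x_p|\le3\delta\}$. If $p$ lies over a node, then
$|t^a/x_p|<\delta$ on $A_p$. So for every $p\in S_v$, the model at $p$, written
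in the coordinates $(x_p,t)$, has the form $t^{d_v}\beta_{p,t}$ on
$A_p\times\Delta$, where $\beta_{p,t}$ is holomorphic in both variables. We
claim that
\begin{equation}\label{eq:beta}
  \beta_{p,0}=\eta_v
  \qquad\text{and}\qquad
  \frac1{2\pi i}\int_{|x_p|=\delta}\beta_{p,t}=\Res_p\eta_v+\rho_p(t).
\end{equation}
The first equation holds by construction, and so does the second if $p$ is a
marked point. For $p=q^-$ we have
\[
  \beta_{q^-,t}=\eta_{v^-}+\rho_{q^-}(t)\,\frac{dy}{y}
     -y^{-\kappa}\bigl(F(t^a/y)-F(0)\bigr)\frac{dy}{y}.
\]
The last term involves only $y^j\,dy$ with $j\le-2$, so its integral is zero.
This proves the claim for $q^-$. For $t\ne0$, the circle $|x|=\delta$ is
homologous in the annulus $xy=t^a$ to the circle $|y|=\delta$ with reversed
orientation. The integral of $\Omega_q/2\pi i$ over it is therefore $-R_{q^-}$,
which is $R_{q^+}$ by (b). Dividing by $t^{d_{v^+}}$ proves the claim for $q^+$.

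\smallskip
\emph{Step 2: A closed form on each component.}
Fix $v$ and put
\[
  B_v=X_v\setminus\bigcup_{p\in S_v}\{|x_p|\le\delta\}.
\]
Pick $p_0\in S_v$. For each other $p\in S_v$, let $\xi_p$ be a meromorphic
differential on $X_v$ whose only poles are simple poles at $p$ and $p_0$, with
residues $1$ and $-1$ (see \cite[Theorem~18.11]{Forster}). By (c) and the
residue theorem, $\sum_{p\in S_v}\rho_p=0$. Hence
\[
  \theta_t=\eta_v+\sum_{p\in S_v\setminus\{p_0\}}\rho_p(t)\,\xi_p
\]
has residue $\Res_p\eta_v+\rho_p(t)$ at every $p\in S_v$, including $p_0$, and
$\theta_0=\eta_v$. By \eqref{eq:beta}, the function
\[
  h_{p,t}(x_p)=\int_{2\delta}^{x_p}(\beta_{p,t}-\theta_t)
\]
is single-valued on $A_p$, holomorphic in $(x_p,t)$, and zero for $t=0$. Let
$\chi$ be a $C^\infty$ function on $\CC$ that equals $1$ on $\{|x|\le2\delta\}$
and has compact support in $\{|x|<3\delta\}$. On the compact surface
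$\overline{B}_v$ define
\begin{equation}\label{eq:alpha}
  \alpha_{v,t}\;=\;\theta_t+\sum_{p\in S_v}d\bigl(\chi(x_p)\,h_{p,t}\bigr),
\end{equation}
where $d$ is taken with $t$ fixed and each summand is extended by zero outside
$A_p$. This form is closed, is $C^\infty$ in all variables, and is holomorphic
in $t$. Moreover
\begin{equation}\label{eq:match}
  \alpha_{v,0}=\eta_v,\qquad
  \alpha_{v,t}=\beta_{p,t}\quad\text{on the collar }
  C_p=\{\delta<|x_p|<2\delta\}.
\end{equation}
By (0), the differential $\eta_v$ has no zeros on $\overline{B}_v$. By
compactness we can shrink $\varepsilon$ so that
$\alpha_{v,t}\wedge\overline{\alpha_{v,t}}$ vanishes nowhere on
$\overline{B}_v$, for all $v$ and all $t\in\Delta$.

\smallskip
\emph{Step 3: The family.}
Consider the pieces $B_v\times\Delta$,
\begin{align*}
  U_i&=\{|x|<2\delta\}\times\Delta,\\
  U_q&=\{(x,y,t):\ xy=t^{a_q},\ |x|,|y|<2\delta,\ t\in\Delta\}.
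\end{align*}
For each special point $p$, the coordinates $(x_p,t)$ identify
$C_p\times\Delta$ with the subset $\{|x_p|>\delta\}$ of the corresponding $U_i$
or $U_q$. The two such subsets of $U_q$ are disjoint, since
$|t^{a_q}|<\delta^2$. Gluing along these identifications gives the ordinary
plumbing family of $X$ (see \cite[Chapter~XI, \S3]{ACG}). It is proper over
$\Delta$, its central fiber is $X$, and its other fibers are smooth of genus
$g$.

We keep this topological space and the complex structures of the $U_i$ and
$U_q$. On each $B_v\times\Delta$ we replace the product structure by the one
that Lemma~\ref{lm:charts} attaches to $(\alpha_{v,t})$. By \eqref{eq:match} and
the second part of that lemma, this changes nothing on the overlaps
$C_p\times\Delta$ or on the central fiber. So the pieces still glue to a complex
space $\calX$, with a proper holomorphic map to $\Delta$. This map is a
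submersion except at the nodes of $X$, where it is given by $xy=t^{a_q}$. With
the sections $\calZ_i=\{x=0\}\subset U_i$, it is thus a holomorphic family of
stable pointed curves with central fiber $(X,z_1,\dots,z_n)$.

By \eqref{eq:match} again, the relative differentials $t^{d_v}\alpha_{v,t}$,
$\Omega_i$ and $\Omega_q$ agree on the overlaps. They define a holomorphic
section $\calW$ of $K_{\calX/\Delta}(\calP)$. None of $\alpha_{v,t}$, $u_i$ and
$u_q$ has a zero, so $\Div(\calW_t)=\sum m_i\calZ_i(t)$ for $t\neq0$. The
restriction of $t^{-d_v}\calW$ to $X_v$ equals $\eta_v$ on $B_v$, and hence
everywhere on $X_v$. In particular, $\calW_0$ equals $\eta_v$ on the top level
components and vanishes on the others. By (i) and (iii) this means that
$\calW_0=\omega$, so $(\calX,\calW)$ is the required smoothing.
\end{proof}

\end{document}
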